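\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\om}{\omega}
\newcommand{\oml}{\omega_1}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\kop}{$\kappa^{\mathrm{op}}$-like}
\newcommand{\baire}[1]{{}^{\omega}#1}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
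\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}

\begin{document}

\title{GO-spaces, Cantor sets, and Noetherian spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be regular and uncountable. Milovich showed that if $\lambda^{<\mu}<\kappa$ for all $\lambda<\kappa$, then a product of fewer than $\kappa$ many $\mu$-compact GO-spaces has density below $\kappa$ whenever its Noetherian type is at most $\kappa$. We prove the converse in ZFC for every $\mu\neq\oml$, which determines the Noetherian spectrum of the $\mu$-compact linear orders. For Lindel\"of spaces ($\mu=\oml$) we find the exact hypothesis: no space $\baire{\lambda}$ with $\lambda<\kappa$ has a subset of size $\kappa$ without a Cantor subset. We show that $\baire{\lambda}$ has such subsets of every size below $\lambda^\om$, and also of size $\lambda^\om$, except possibly when CH holds and pcf theory behaves in a way not known to be consistent. Hence a weakly inaccessible $\kappa$ is the Noetherian type of a Lindel\"of linear order whenever $\lambda^\om>\kappa$ for some $\lambda<\kappa$, and this can happen under CH. We also improve the bound on the weight of a nonmetrizable Lindel\"of GO-space $X$ to $\sup\{\lambda^\om:\lambda<Nt(X)\}$.
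\end{abstract}

\maketitle

\section{Introduction}

A base may be very large and yet have few members above any one open set. Noetherian type measures how few.

\begin{definition}
A base is \emph{\kop} if each nonempty open set is included in fewer than $\kappa$ of its members. The \emph{Noetherian type} $Nt(X)$ is the least infinite $\kappa$ for which $X$ has such a base. The \emph{Noetherian spectrum} of a class of spaces is the class of their Noetherian types.
\end{definition}

\begin{definition}\
\begin{itemize}
\item A \emph{LOTS} is a linear order with its order topology. A \emph{GO-space} is a linear order with a topology that refines the order topology and has a base of convex sets.
\item A space is \emph{$\mu$-compact} if each of its open covers has a subcover with fewer than $\mu$ members. Thus $\oml$-compact means Lindel\"of here.
\item We write $d(X)$ and $w(X)$ for density and weight, $\cc$ for $2^{\aleph_0}$, and $\baire{\lambda}$ for the countable power of the discrete space $\lambda$. The symbol $\lambda^\om$ denotes a cardinal.
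\end{itemize}
\end{definition}

The invariant $Nt$ is due to Peregudov~\cite{Per}. Bennett and Lutzer~\cite{BL} proved that the GO-spaces of Noetherian type $\om$ are exactly the metrizable ones. Larger types were studied by Milovich, whose main lemma is part~(1) of the next theorem.

\begin{theorem}[{\cite[Lemma 4.1, Section 5, Example 6.1]{Mil}}]\label{THMmil}
Let $\kappa$ be regular and uncountable.
\begin{enumerate}
\item Suppose that $\mu$ is infinite and $\lambda^{<\mu}<\kappa$ for all $\lambda<\kappa$. If $X$ is a product of fewer than $\kappa$ many $\mu$-compact GO-spaces and $Nt(X)\leq\kappa$, then $d(X)<\kappa$.
\item The ordinal space $\kappa+1$ has Noetherian type $\kappa^+$.
\item The spectrum of the compact LOTS consists of all infinite cardinals other than $\oml$ and the weak inaccessibles.
\item The lexicographic order $(\kappa\times\mathbb{Z})\cup\{\la\kappa,0\ra\}$ is $\kappa$-compact, with density and Noetherian type $\kappa$.
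\end{enumerate}
\end{theorem}

Kojman, Milovich, and Spadaro~\cite{KMS} extended the compact case of~(1) to compact spaces with a dense set of points of $\pi$-character below $\kappa$. We know of no later progress on noncompact GO-spaces. There, by (3) and~(4), only the weak inaccessibles are in doubt. Milovich excluded $\kappa$ from the Lindel\"of spectrum when $\lambda^\om<\kappa$ for all $\lambda<\kappa$, and included it when $\kappa\leq\cc$ \cite[Theorems 6.2 and 6.4]{Mil}. This leaves a gap.

\begin{question}\label{Qmain}
Is the arithmetic hypothesis of Theorem~\ref{THMmil}(1) necessary? If a weakly inaccessible $\kappa$ violates it, is $\kappa$ the Noetherian type of a $\mu$-compact LOTS?
\end{question}

For every $\mu\neq\oml$ we answer both questions affirmatively in ZFC (Theorem~\ref{THMmain}). For $\mu=\oml$ the questions turn out to be about Cantor sets.

\begin{definition}
A metrizable space is \emph{totally imperfect} if all its compact subsets are countable, or equivalently, if it includes no Cantor set.
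\end{definition}

We prove that the conclusion of Theorem~\ref{THMmil}(1) fails for Lindel\"of spaces if and only if some $\baire{\lambda}$ with $\lambda<\kappa$ has a totally imperfect subset of size $\kappa$. The same condition decides whether a weak inaccessible $\kappa$ is in the Lindel\"of spectrum (Theorem~\ref{THMlind}). For $\kappa\leq\cc$ a Bernstein set witnesses the condition. Above $\cc$ Bernstein's recursion breaks down, because the points chosen so far may already cover a Cantor set that has not yet been considered. Nevertheless, we show that $\baire{\lambda}$ has totally imperfect subsets of all sizes below $\lambda^\om$, and of size $\lambda^\om$ unless that cardinal is exceptional in the following sense (Theorem~\ref{THMti}).

\begin{definition}\label{DEFexc}
A cardinal $\kappa$ is \emph{exceptional} if all of the following hold.
\begin{enumerate}
\item $\cc=\oml$.
\item $\kappa=\lambda^\om$ for some $\lambda<\kappa$.
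\item $\kappa$ is weakly inaccessible or is the successor of a singular cardinal of uncountable cofinality.
\item For every countable set $b$ of regular cardinals in $(\cc,\kappa)$, all ultraproducts of $b$ have cofinality below $\kappa$.
\end{enumerate}
\end{definition}

So we answer Question~\ref{Qmain} in all cases but one, namely $\mu=\oml$ with $\kappa$ exceptional. That case we only reduce to the existence of a totally imperfect set. We do not know whether exceptional cardinals can exist. They violate the singular cardinals hypothesis (SCH). Moreover, if $\lambda$ is least in~(2), then $\cf\lambda=\om$, and by~(4) either $\mathrm{pp}(\lambda)<\lambda^\om$ or the supremum defining $\mathrm{pp}(\lambda)$ is not attained. The first alternative would solve Shelah's cov vs.\ pp problem at countable cofinality in the negative; see \cite[Section 1]{Sh666}.

We also strengthen the density bound itself. If $X$ is a Lindel\"of GO-space, $\kappa$ is uncountable, and $Nt(X)\leq\kappa$, then $w(X)\leq\sup_{\lambda<\kappa}\lambda^\om$ (Theorem~\ref{THMweight}). For $\kappa=\beth_\om$, say, this gives $\beth_\om$ where Theorem~\ref{THMmil}(1) gives $2^{\beth_\om}$. The bound is optimal unless it is an exceptional successor cardinal, and even then it is off by at most one cardinal (Corollary~\ref{CORsharp}).

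The closest work to Theorem~\ref{THMti} that we know is Shelah's on partitioning Hausdorff spaces into two pieces without Cantor subsets \cite{Sh460,Sh668}. As summarized in \cite[Section 1]{Sh666}, such partitions exist if $\cc\geq\aleph_3$ and certain reduced products of regular cardinals are small. They can fail to exist under CH. We need only one large set, and this lets us argue by cases. If countable products of regular cardinals are small, we use covering arguments of Shelah's kind. If one of them is large, we extract the set from it using Rosenthal's theorem on Baire class one functions.

\section{Large densities and small Noetherian types}

Bases are assumed not to contain $\varnothing$. Every GO-space $X$ has a $\pi$-base of size at most $d(X)$, made of the isolated points and the nonempty open intervals with endpoints in a dense set.

\begin{proposition}[cf.\ \cite{Per}]\label{PROper}
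A \kop\ base of a GO-space $X$ is a union of at most $d(X)$ sets of size below $\kappa$. If $\kappa$ is regular and uncountable, $X$ is a product of fewer than $\kappa$ GO-spaces, $Nt(X)\leq\kappa$, and $d(X)<\kappa$, then $w(X)<\kappa$. If $\kappa$ is also a limit cardinal, then $Nt(X)<\kappa$.
\end{proposition}
\begin{proof}
Group the members of the base according to which member of a $\pi$-base they include. In the second statement $X$ has a $\pi$-base of size below $\kappa$, so the same grouping applies. Finally, $Nt(X)\leq w(X)^+$.
\end{proof}

Our examples come from the next lemma. Replacing points of a compact order by open blocks is the device of \cite[Theorem 6.4]{Mil}, where the compact order is $[0,1]$. For regular $\nu$, give ${}^\nu\lambda$ the topology generated by the sets $\{x:s\subseteq x\}$ with $s\in{}^{<\nu}\lambda$.

\begin{lemma}\label{LEMconstr}
Let $\lambda$ and $\nu\leq\tau$ be infinite cardinals with $\nu$ regular, and let $\kappa>\lambda^{<\nu}$. Suppose that $B\subseteq{}^\nu\lambda$ and that all compact subsets of $B$ have size at most $\tau$. Then some $\tau^+$-compact LOTS $Z$ satisfies $Nt(Z)\leq\kappa$ and $d(Z)\geq\card{B}$. If $\kappa$ is a limit cardinal and $\card{B}\geq\kappa$, then we can have $Nt(Z)=\kappa$.
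\end{lemma}
\begin{proof}
We may assume that no member of $B$ takes the value $0$. Let $K$ be ${}^\nu(\lambda+1)$ ordered lexicographically, a compact LOTS. Let $D$ consist of the sequences that are eventually $0$ or eventually $\lambda$. Then $D\cap B=\varnothing$ and $\card{D}=\lambda^{<\nu}$. Whenever $x<y$ in $K$, there are $d,d'\in D$ with $x\leq d<y$ and $x<d'\leq y$. So the family $\mcI$ of nonempty open intervals with endpoints in $D\cup\{\pm\infty\}$ is a base of $K$.

For $b\in B$ and $\xi<\nu$, let $I(b,\xi)$ be the open interval between the two extensions of $b\rest\xi$ by constant $0$ and by constant $\lambda$. These intervals form a local base at $b$, and $I(b,\xi)\cap B=\{x\in B:x\rest\xi=b\rest\xi\}$. Thus $K$ induces the given topology on $B$.

Choose ordinals $\rho_b<\kappa$ for $b\in B$. Form $Z$ from $K$ by replacing each $b\in B$ with a block $Y_b$ of order type $\om^{\mathrm{op}}+(\rho_b+1)+\om$, and let $\pi\colon Z\to K$ collapse the blocks. The blocks are disjoint, open, and $\sigma$-compact, and each has a base $\mcB_b$ of size below $\kappa$. In particular, $d(Z)\geq\card{B}$. The sets $\pi^{-1}[I]$ for $I\in\mcI$ are open intervals of $Z$, and they include a local base at each point outside the blocks. Together with the $\mcB_b$ they form a base of $Z$. It is \kop, since $\card{\mcI}<\kappa$ and a nonempty set lies in at most one block.

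If $\kappa$ is a limit cardinal and $\card{B}\geq\kappa$, let the $\rho_b$ be regular uncountable cardinals with supremum $\kappa$. Each $\rho_b+1$ is an open subspace of $Z$, so $Nt(Z)>\rho_b$ by Theorem~\ref{THMmil}(2). Hence $Nt(Z)=\kappa$.

Let $\mcU$ be an open cover of $Z$. Let $W$ be the union of those $I\in\mcI$ for which $\pi^{-1}[I]$ lies in a member of $\mcU$. Then $F=K\setminus W$ is a compact subset of $B$, so $\card{F}\leq\tau$, and $\tau$ members of $\mcU$ suffice to cover $\pi^{-1}[F]$. By compactness, $F$ is the intersection of those finite unions of sets $I(b,\xi)$, with $b\in F$ and $\xi<\nu$, that cover $F$. So $W$ is a union of at most $\tau$ compact sets. The preimage of each of these is covered by finitely many members of $\mcU$.
\end{proof}

\section{Lindel\"of GO-spaces and Cantor sets}

In a Lindel\"of GO-space, every strictly monotone sequence whose length has cofinality $\oml$ converges. Indeed, if $\la y_\alpha\ra_{\alpha<\delta}$ is increasing, then $\bigcup_{\alpha<\delta}(-\infty,y_\alpha)$ is not Lindel\"of and so is not closed. Any new point of its closure is the limit.

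\begin{lemma}\label{LEMfactor}
Let $\kappa>\cc$ be regular and let $X$ be a nonempty product of fewer than $\kappa$ Lindel\"of GO-spaces. If $Nt(X)\leq\kappa$, then $Nt(Y)\leq\kappa$ for every factor $Y$.
\end{lemma}
\begin{proof}
Each factor has a point of $\pi$-character at most $\cc$. If the factor has at most $\cc$ points, its weight is at most $\cc$. Otherwise the Erd\H{o}s--Rado theorem gives a strictly monotone sequence $\la y_\alpha\ra_{\alpha<\oml}$, and the open intervals between $y_\alpha$ and $y_{\alpha+2}$ form a local $\pi$-base at its limit.

Write $X=Y\times Y'$. Some point of $Y'$ has a local $\pi$-base $\mcW$ of size below $\kappa$. Let $\mcU$ be a \kop\ base of $X$. For $U\in\mcU$ and $W\in\mcW$, let $U_W$ be the union of all open $V\subseteq Y$ with $V\times W\subseteq U$. The nonempty sets $U_W$ form a base of $Y$. If $V\subseteq U_W$, then $V\times W\subseteq U$. For a fixed nonempty open $V$, this happens for fewer than $\kappa$ pairs $\la U,W\ra$.
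\end{proof}

\begin{lemma}\label{LEMorder}
Let $\kappa>\oml$ be regular and let $\mcB$ be a \kop\ base of a Lindel\"of GO-space $Y$. Then every subset of $Y$ has cofinality and coinitiality below $\kappa$, and every point lies in fewer than $\kappa$ members of $\mcB$.
\end{lemma}
\begin{proof}
Suppose that $\la y_\alpha\ra_{\alpha<\kappa}$ is strictly increasing. For $\delta<\kappa$ of cofinality $\oml$, let $z_\delta=\lim_{\alpha<\delta}y_\alpha$ and choose $U_\delta\in\mcB$ with $z_\delta\in U_\delta\subseteq(-\infty,y_{\delta+1})$. The $U_\delta$ are distinct, and each includes $(y_\eta,y_{\eta+2})$ for some $\eta<\delta$. By the Pressing Down Lemma, one $\eta$ works for $\kappa$ many $\delta$, a contradiction. Decreasing sequences are symmetric. This proves the first assertion. It follows that each point has character below $\kappa$, which gives the second.
\end{proof}

Below, $\chi$ is a sufficiently large regular cardinal. The elementary submodel arguments of this section are of the Mi\v{s}\v{c}enko type used in \cite{Mil,KMS}. The additional point in the next proof is that the countable covers it produces form a totally imperfect set.

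\begin{theorem}\label{THMupper}
Let $\kappa$ be regular and uncountable, and let $X$ be a product of fewer than $\kappa$ Lindel\"of GO-spaces with $Nt(X)\leq\kappa\leq d(X)$. Then for some $\lambda<\kappa$, the space $\baire{\lambda}$ has a totally imperfect subset of size $\kappa$.
\end{theorem}
\begin{proof}
If $\kappa\leq\cc$, take a subset of a Bernstein set. So assume $\kappa>\cc$, and suppose that the conclusion fails. Some factor $Y$ has $d(Y)\geq\kappa$, and by Lemma~\ref{LEMfactor} it has a \kop\ base $\mcB$.

Call $M\prec H_\chi$ \emph{suitable} if it contains $\kappa$, $\mcB$, and $Y$ with its order, $\card{M}<\kappa$, and $M\cap\kappa\in\kappa$. Every element of such an $M$ that has size below $\kappa$ is a subset of $M$. Let $F=\overline{Y\cap M}$. By Lemma~\ref{LEMorder}, every member of $\mcB$ that meets $F$ is in $M$. A \emph{hole} of $M$ is a maximal nonempty convex subset of $Y\setminus F$; holes are open and pairwise disjoint. A \emph{ray} is an open initial or final segment of $Y$, possibly empty.

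\begin{claim}
Let $C$ be a hole of a suitable $M$. Every ray in $M$ that meets $C$ includes $C$. Moreover, $Y\setminus C$ is the union of countably many rays from $M$.
\end{claim}
\begin{proof}
Let $R\in M$ be, say, an initial ray. By Lemma~\ref{LEMorder}, $R\cap M$ is cofinal in $R$. If $R$ meets $C$, it therefore contains a point above $C$, and so includes $C$.

Now fix $p\in C$ and let $y\notin C$, say $y<p$. By maximality of $C$, there is $f\in F$ with $y\leq f<p$. Choose $U\in\mcB$ with $f\in U\subseteq(-\infty,p)$. Then $U\in M$, so the downward closure of $U$ is a ray in $M$. It contains $y$ and misses $p$, so it misses $C$. Thus $Y\setminus C$ is a union of rays from $M$, and it is Lindel\"of because it is closed.
\end{proof}

For each hole $C$, fix a sequence $s_C\in\baire{M}$ of rays with union $Y\setminus C$. Distinct holes get distinct sequences. Give $M$ the discrete topology, and let $P$ be a compact set of sequences of the form $s_C$. The set
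\[
\{\la s,y\ra\in P\times Y: y\notin s(n)\text{ for all }n<\om\}
\]
is closed. Since $P$ is compact, its projection to $Y$ is closed, hence Lindel\"of. That projection is the disjoint union of the nonempty open sets $C$ with $s_C\in P$. So $P$ is countable. Thus the $s_C$ form a totally imperfect subset of $\baire{M}$. By our supposition, every suitable model has fewer than $\kappa$ holes.

We can therefore build an increasing chain $\la M_\xi\ra_{\xi<\oml}$ of suitable models such that $M_{\xi+1}$ meets every hole of $M_\xi$. Its union $M$ is suitable, and has a hole $C$ because $d(Y)\geq\kappa$. Choose $\xi$ such that $s_C\in\baire{M_\xi}$, and let $C'$ be the hole of $M_\xi$ that includes $C$. No ray $s_C(n)$ includes $C'$, so by the claim none meets $C'$. Hence $C'=C$. But $M_{\xi+1}$ meets $C'$ and $M$ does not meet $C$.
\end{proof}

For a single GO-space we can also improve the bound at singular Noetherian types.

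\begin{theorem}\label{THMweight}
If $\kappa$ is any uncountable cardinal and $X$ is a Lindel\"of GO-space with $Nt(X)\leq\kappa$, then $w(X)\leq\sup_{\lambda<\kappa}\lambda^\om$.
\end{theorem}
\begin{proof}
Call the supremum $s$. Since $\kappa\leq s^+$, Proposition~\ref{PROper} reduces the problem to showing $d(X)\leq s$. If $s^\om=s$, apply Theorem~\ref{THMmil}(1) to $s^+$. This covers the cases where $\kappa$ is a successor, where $\lambda^\om\geq\kappa$ for some $\lambda<\kappa$, and where $s=\kappa$ has uncountable cofinality. So assume $s=\kappa$ and $\cf\kappa=\om$. Let $\mcB$ be a \kop\ base. Passing to convex components, we may assume that its members are convex.

\begin{claim}
Every disjoint family $\mcV$ of nonempty open convex sets has size at most $\kappa$.
\end{claim}
\begin{proof}
Since $\cf\kappa=\om$, we may assume that for some infinite $\lambda<\kappa$, each $V\in\mcV$ has at most $\lambda$ supersets in $\mcB$. Choose points $p_V\in V$. Let $M\prec H_\chi$ have size $\lambda^\om$, be closed under countable sequences, include $\lambda+1$, and contain $X$, $\mcB$, and $\la p_V\ra_{V\in\mcV}$. We show that $\mcV\subseteq M$.

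Suppose that $V^*\in\mcV\setminus M$. The closure $F$ of $\{p_V:V\in\mcV\cap M\}$ misses $p^*=p_{V^*}$. Each $y\in F$ has an open neighborhood in $M$ that misses $p^*$. If $y=p_V$ with $V\in M$, take $V$. Otherwise take $U\in\mcB$ with $y\in U$ and $p^*\notin U$. This $U$ contains three points $p_V$ with $V\in M$, so it includes the middle one of the three sets $V$, and hence $U\in M$. Countably many of these neighborhoods cover $F$. They form a family in $M$, which by elementarity covers every $p_V$, including $p^*$. This is a contradiction.
\end{proof}

In particular, $X$ has at most $\kappa$ isolated points. Suppose that $d(X)>\kappa$. For $\alpha<\kappa^+$, recursively choose $V_\alpha\in\mcB$ and $a_\alpha<b_\alpha$ in $V_\alpha$ such that $I_\alpha=(a_\alpha,b_\alpha)$ is nonempty, and $V_\alpha$ contains no isolated point and no $a_\beta$ or $b_\beta$ with $\beta<\alpha$. The $V_\alpha$ are distinct. For $\beta<\alpha$, the interval $I_\alpha\subseteq V_\alpha$ is either included in $I_\beta$ or disjoint from it. So the $I_\alpha$ form a tree under reverse inclusion. Each node has fewer than $\kappa$ predecessors, because $\mcB$ is \kop. Each level has size at most $\kappa$ by the claim. Hence the tree has at most $\kappa$ nodes, a contradiction.
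\end{proof}

\section{Large totally imperfect sets}

Throughout this section, fix an infinite cardinal $\lambda$, a regular $\chi$ much larger than $\lambda^\om$, and a well-ordering $\lhd$ of $H_\chi$. The letter $b$ denotes a countable set of regular cardinals in the interval $(\cc,\lambda^\om]$.

We use two facts from Shelah's pcf theory \cite[Chapters I and II]{ShCA}; see also~\cite{AM}.
\begin{itemize}
\item[(P1)] If $b\neq\varnothing$, there is a largest cofinality $m(b)$ of an ultraproduct of $b$. With $m(\varnothing)=0$, the set $J_b=\{b'\subseteq b:m(b')<m(b)\}$ is a proper ideal. Modulo $J_b$, the product $\prod b$ has a strictly increasing cofinal sequence of length $m(b)$.
\item[(P2)] If $\nu$ is singular and $\cf\nu=\om$, then there is an $\om$-sequence of regular cardinals, increasing to $\nu$, whose product modulo finite sets has a strictly increasing cofinal sequence of length $\nu^+$.
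\end{itemize}

\begin{definition}
A \emph{tall model} is a union $N=\bigcup_{j<\oml}N_j$ of an increasing chain of elementary submodels of $\la H_\chi,\in,\lhd\ra$ such that $\cc+1\subseteq N_j\in N_{j+1}$ and $\card{N_j}=\cc$. For regular $\sigma>\cc$, put $\Ch_N(\sigma)=\sup(N\cap\sigma)$. Let $\mcC(b)$ be the set of all $\Ch_N\rest b$ such that $N$ is tall and $b\in N$.
\end{definition}

Any $\cc$ elements of $H_\chi$ lie in a tall model. A tall model $N$ contains all its countable subsets, since $[N_j]^{\leq\om}$ is an element of $N_{j+1}$ of size $\cc$. For regular $\sigma\in N$ above $\cc$, the ordinal $\Ch_N(\sigma)$ is below $\sigma$ and has cofinality $\oml$. The next lemma is a version of Shelah's analysis of characteristic functions (see~\cite{AM}).

\begin{lemma}\label{LEMch}
Let $b\neq\varnothing$, $m=m(b)$, and $J=J_b$. Let $N$ and $N'$ be tall models containing $b$.
\begin{enumerate}
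\item If $\Ch_N(m)\leq\Ch_{N'}(m)$, then $\Ch_N\rest b\leq_J\Ch_{N'}\rest b$.
\item If $\Ch_N(m)<\Ch_{N'}(m)$, then $\Ch_N\rest b<_J\Ch_{N'}\rest b$.
\item $\card{\mcC(b)}\leq m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\la g_\xi\ra_{\xi<m}$ be the $\lhd$-least sequence as in (P1); it lies in both models. Suppose that $h\in\prod b$ satisfies $g_\xi\leq_J h$ for all $\xi\in N\cap m$. We show that $\Ch_N\rest b\leq_J h$. The set $b'=\{\sigma\in b:h(\sigma)<\Ch_N(\sigma)\}$ is countable, so there is $j<\oml$ with $h(\sigma)<\sup(N_j\cap\sigma)$ for all $\sigma\in b'$. The function $\sigma\mapsto\sup(N_j\cap\sigma)$ on $b$ is in $N\cap\prod b$. So it is $<_J g_\xi\leq_J h$ for some $\xi\in N\cap m$. Hence $b'\in J$.

If $\xi'\in N'\cap m$, then $g_{\xi'}<\Ch_{N'}\rest b$ everywhere. For~(1), take $h=\Ch_{N'}\rest b$. For~(2), take $h=g_{\xi'}$ with $\xi'\in N'\cap m$ above $N\cap m$.

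We prove~(3) by induction on $m$. Fix $\gamma<m$. By~(1), the functions $\Ch_N\rest b$ with $\Ch_N(m)=\gamma$ agree with one another modulo $J$. Fix one of them. Any other is determined by the set $b'\in J$ on which the two differ and by its restriction to $b'$, which lies in $\mcC(b')$. So there are at most $\cc\cdot m=m$ functions for each $\gamma$.
\end{proof}

A set that is well-ordered by a Borel relation is totally imperfect, since no well-ordering of a Cantor set has the Baire property \cite[Theorem 8.48]{Kec}. This disposes of a well-ordered chain modulo finite sets. However, $m(b)$ need not be given by such a chain, and comparison modulo an ultrafilter need not be Borel. We get around this with a theorem of Rosenthal~\cite{Ros} (see also~\cite{BFT}):
\begin{itemize}
\item[(R)] Let $\Phi$ be a uniformly bounded set of continuous real functions on a Polish space. If every sequence in $\Phi$ has a pointwise convergent subsequence, then every function in the pointwise closure of $\Phi$ is of Baire class one.
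\end{itemize}

\begin{lemma}\label{LEMros}
If $b$ is infinite, then $\prod b$, as a product of discrete spaces, has a totally imperfect subset of size $m(b)$.
\end{lemma}
\begin{proof}
Let $U$ be an ultrafilter on $b$ such that $\prod b/U$ has cofinality $m(b)$. For $\alpha<m(b)$, recursively choose a tall model $N^\alpha$ containing $b$ and put $f_\alpha=\Ch_{N^\alpha}\rest b$. We require $N^\alpha$ to contain a member of $\prod b$ that bounds $\{f_\beta:\beta<\alpha\}$ modulo $U$. The $f_\alpha$ are then strictly increasing modulo $U$.

Suppose that $P\subseteq\{f_\alpha:\alpha<m(b)\}$ is compact. For $\sigma\in b$, let $\varphi_\sigma\colon P^2\to\{0,1\}$ be the characteristic function of $\{\la f,g\ra:f(\sigma)\leq g(\sigma)\}$. It is continuous.

We check the hypothesis of~(R). Given an infinite subset of $b$, choose an infinite subset $b'$ of it with $m(b')$ least. Then all members of $J_{b'}$ are finite. Every $N^\alpha$ contains $b'$. By Lemma~\ref{LEMch} applied to $b'$, any $f,g\in P$ satisfy either $f(\sigma)\leq g(\sigma)$ for all but finitely many $\sigma\in b'$, or $g(\sigma)<f(\sigma)$ for all but finitely many $\sigma\in b'$. So any injective enumeration of $b'$ makes $\la\varphi_\sigma\ra_{\sigma\in b'}$ converge pointwise.

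By~(R), the pointwise limit of the $\varphi_\sigma$ along $U$ is Borel. It is the characteristic function of $\{\la f_\alpha,f_\beta\ra\in P^2:\alpha\leq\beta\}$, a well-ordering of $P$. Hence $P$ is countable.
\end{proof}

When all the $m(b)$ are small we use a covering property instead. The next lemma is a variant of Shelah's \cite[Claim 1.2]{Sh430}, and we prove the form we need. (See~\cite{Eis} for a recent treatment of related descent arguments.) For a limit ordinal $\beta<\lambda^\om$, let $e_\beta\colon\cf\beta\to\beta$ be the $\lhd$-least increasing continuous cofinal map, and let $C_\beta$ be its range. Put $C_{\beta+1}=\{\beta\}$ and $C_0=\varnothing$.

\begin{lemma}\label{LEMcover}
Let $\theta\in(\cc,\lambda^\om]$ be regular, and suppose that $m(b)<\theta$ for all $b\subseteq\theta$. To each countable $E\subseteq\theta$ we can assign a family $\mcD(E)$ of fewer than $\theta$ countable subsets of $\theta$ so that the following holds. If $X\in[\theta]^{\oml}$ and $z\leq\beta_z<\theta$ for each $z\in X$, then there is an uncountable $X'\subseteq X$ such that, for all countable $Q\subseteq X'$ and countable $E\subseteq\theta$,
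\[
\{\beta_z:z\in Q\}\subseteq E\quad\Longrightarrow\quad Q\in\mcD(E).
\]
\end{lemma}
\begin{proof}
For countable $E\subseteq\theta$, put $b(E)=\{\cf\beta:\beta\in E,\ \cf\beta>\cc\}$. For $f\in\mcC(b(E))$ and $\beta\in E$, put
\[
S(\beta,f)=\begin{cases}C_\beta&\text{if }\cf\beta\leq\cc,\\ e_\beta[C_{f(\cf\beta)}]&\text{if }\cf\beta>\cc.\end{cases}
\]
The set $S(E,f)=E\cup\bigcup_{\beta\in E}S(\beta,f)$ has size at most $\cc$. Let $\mcD(E)$ be the least family that contains $E$ and, with each of its members $E'$, all countable subsets of $S(E',f)$ for all $f\in\mcC(b(E'))$. By Lemma~\ref{LEMch}(3) and regularity, $\card{\mcD(E)}<\theta$.

Given $X$ and the $\beta_z$, choose a tall model $N$ containing every $z\in X$ and every $\beta_z$. Suppose that $z<\beta<\theta$ with $z,\beta\in N$. We claim that some $\beta'\in N\cap S(\beta,\Ch_N)$ satisfies $z\leq\beta'<\beta$. If $\cf\beta\leq\cc$, this holds because $C_\beta\subseteq N$. If $\sigma=\cf\beta>\cc$, then $e_\beta(\xi)\geq z$ for some $\xi\in N\cap\sigma$. The set $N\cap\sigma$ is closed under countable suprema and cofinal in $\gamma=\Ch_N(\sigma)$, and $\cf\gamma=\oml$. So there is $\xi'\in N\cap C_\gamma$ above $\xi$, and $\beta'=e_\beta(\xi')$ works.

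Hence each $z\in X$ is reached by a finite descent
\[
\beta_z=\beta_z^0>\beta_z^1>\dots>\beta_z^{k(z)}=z,\qquad \beta_z^{j+1}\in N\cap S(\beta_z^j,\Ch_N).
\]
Choose an uncountable $X'\subseteq X$ on which $k(z)$ has a constant value $k$. Let $Q\subseteq X'$ be countable with $\{\beta_z:z\in Q\}\subseteq E$, and put $E_j=\{\beta^j_z:z\in Q\}$ for $j\leq k$. Since $E_0\subseteq E$, we have $E_0\in\mcD(E)$. Each $E_j$ is in $N$, so $f_j=\Ch_N\rest b(E_j)$ is in $\mcC(b(E_j))$, and $E_{j+1}\subseteq S(E_j,f_j)$ for $j<k$. By induction, $Q=E_k\in\mcD(E)$.
\end{proof}

We also need a consequence of Shelah's partial squares~\cite{Sh351}, and include the short proof.

\begin{lemma}\label{LEMsquare}
Let $\nu>\oml$ be regular and $\nu^+\leq\lambda^\om$. There are families $\mcA_\gamma$ for $\gamma<\nu^+$, each consisting of at most $\nu$ countable subsets of $\gamma$, with this property: every $\delta<\nu^+$ of cofinality $\oml$ has a cofinal subset $C$ such that $C\cap\gamma\in\mcA_\gamma$ for cofinally many $\gamma<\delta$.
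\end{lemma}
\begin{proof}
For $0<\gamma<\nu^+$, fix a surjection $p_\gamma\colon\nu\to\gamma$. For $\zeta,\eta<\nu$, let $A(\gamma,\zeta,\eta)$ consist of those elements of $p_\gamma[\zeta]$ whose position in the increasing enumeration of $p_\gamma[\zeta]$ belongs to $C_\eta$. Let $\mcA_\gamma$ collect the countable sets of this form, and let $\mcA_0=\varnothing$.

Let $\cf\delta=\oml$. For club many $\zeta<\nu$ we have $C_\delta\subseteq p_\delta[\zeta]$ and $p_\delta[\zeta]\cap\gamma=p_\gamma[\zeta]$ for all nonzero $\gamma\in C_\delta$. Fix such a $\zeta$. The order type $\eta$ of $p_\delta[\zeta]$ has cofinality $\oml$, so $C=A(\delta,\zeta,\eta)$ is cofinal in $\delta$ with order type $\oml$. For nonzero $\gamma\in C_\delta$, the set $C\cap\gamma$ is countable and equals $A(\gamma,\zeta,\eta)$.
\end{proof}

\begin{lemma}\label{LEMdiag}
Let $\theta$ be as in Lemma~\ref{LEMcover}. Then $\baire{\lambda}$ has a totally imperfect subset of size $\theta$ in each of the following cases:
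\begin{enumerate}
\item $\theta<\lambda^\om$;
\item $\cc>\oml$;
\item $\theta=\nu^+$ for a regular $\nu>\oml$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\alpha<\theta$, let $\mcQ_\alpha$ be, in the three respective cases,
\[
\bigcup_{\gamma<\theta}\mcD(\{\gamma\}),\qquad
\bigcup_{\gamma<\alpha}\mcD(\{\gamma\}),\qquad
\bigcup_{\gamma<\alpha}\ \bigcup_{A\in\mcA_\gamma}\mcD(A).
\]
In each case $\card{\mcQ_\alpha}<\lambda^\om$. Write $x[Q]$ for $\{x_\beta:\beta\in Q\}$. The closure of a countable subset of $\baire{\lambda}$ has at most $\cc$ points. So we can recursively choose distinct points $x_\alpha\in\baire{\lambda}$, for $\alpha<\theta$, such that
\begin{equation}\tag{$*$}
x_\alpha\notin\overline{x[Q]}\quad\text{whenever $Q\in\mcQ_\alpha$ and $Q\subseteq\alpha$.}
\end{equation}

Suppose that $P\subseteq x[\theta]$ is compact and uncountable. Let $X$ consist of the first $\oml$ ordinals $\alpha$ with $x_\alpha\in P$, and let $\delta=\sup X<\theta$. In cases (1) and~(2), put $\beta_z=\delta$ for all $z\in X$. In case~(3), take $C\subseteq\delta$ from Lemma~\ref{LEMsquare} and put $\beta_z=\min(C\setminus z)$. Let $X'$ be given by Lemma~\ref{LEMcover}; it is cofinal in $\delta$. Since $P$ is compact metrizable, there is a countable $Q\subseteq X'$ with $x[X']\subseteq\overline{x[Q]}$. Note that $Q$ is bounded in $\delta$.

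In case~(1), $Q\in\mcD(\{\delta\})$. Any $\alpha\in X'$ above $Q$ violates~$(*)$.

In case~(2), again $Q\in\mcD(\{\delta\})$. By~$(*)$, no $x_\alpha$ with $\alpha>\delta$ is in $\overline{x[Q]}$. Since $\overline{x[Q]}\subseteq P$, it follows that $\overline{x[Q]}\subseteq x[X\cup\{\delta\}]$. But $\overline{x[Q]}$ is an uncountable compact metrizable space, so it has $\cc>\oml$ points.

In case~(3), choose $\gamma<\delta$ above $\{\beta_z:z\in Q\}$ with $C\cap\gamma\in\mcA_\gamma$. Then $Q\subseteq\gamma$ and $Q\in\mcD(C\cap\gamma)$. Any $\alpha\in X'$ above $\gamma$ violates~$(*)$.
\end{proof}

\begin{theorem}\label{THMti}
For every infinite $\lambda$, the space $\baire{\lambda}$ has totally imperfect subsets of every size below $\lambda^\om$. It has one of size $\lambda^\om$ provided that $\lambda^\om$ is not exceptional.
\end{theorem}
\begin{proof}
Say that a cardinal is \emph{attained} if it is the size of a totally imperfect subset of $\baire{\lambda}$. The attained cardinals form an initial segment. The constant sequences attain $\lambda$, and a Bernstein subset of $\baire{2}$ attains $\cc$. We freely identify $\baire{\lambda}$ with its finite and countable powers.

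\begin{claim}
If $\nu$ is attained and $S\subseteq\baire{\nu}$ is totally imperfect, then $\card{S}$ is attained.
\end{claim}
\begin{proof}
Let $\la t_\xi\ra_{\xi<\nu}$ injectively list a totally imperfect subset of $\baire{\lambda}$. Define an injection $\Psi$ on $S$ by $\Psi(s)=\la t_{s(n)}\ra_{n<\om}$. Let $P\subseteq\Psi[S]$ be compact. Each coordinate projection of $P$ is compact, hence countable. So $\Psi^{-1}$ maps $P$ into $\baire{A}$ for some countable $A\subseteq\nu$. This map is Borel, since the preimage of each $\{s:s(n)=\xi\}$ is closed. Its image is an analytic subset of $S$, so it includes no Cantor set and is countable. Hence $P$ is countable.
\end{proof}

Let $\theta$ be the least cardinal that is not attained, and suppose that $\theta\leq\lambda^\om$. We must show that $\theta$ equals $\lambda^\om$ and is exceptional. We know that $\theta>\lambda+\cc$.

First, $\theta$ is regular. Otherwise, take totally imperfect sets $T_i$ for $i<\cf\theta$ whose sizes sum to $\theta$, and a totally imperfect set of distinct points $t_i$ for $i<\cf\theta$. A compact subset of $\bigcup_i(\{t_i\}\times T_i)$ has countable projection and countable fibers. So this set attains $\theta$.

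Next, $m(b)<\theta$ for every $b\subseteq\theta$. This is clear for finite $b$. For infinite $b$, the cardinal $\nu=\sup b$ is below $\theta$, so it is attained, and $\prod b$ embeds in $\baire{\nu}$. By Lemma~\ref{LEMros} and the claim, $m(b)$ is attained. This is clause~(4) of Definition~\ref{DEFexc}.

Now Lemma~\ref{LEMdiag} gives $\theta=\lambda^\om$ and $\cc=\oml$, which are clauses (2) and~(1). For clause~(3), suppose that $\theta=\nu^+$. We cannot have $\nu\leq\oml$, since then $\lambda^\om=\cc$. So $\nu$ is singular by Lemma~\ref{LEMdiag}(3). Finally, $\cf\nu=\om$ is ruled out by (P2) and the previous paragraph.
\end{proof}

\section{The $\mu$-compact spectrum}

\begin{theorem}\label{THMmain}
Let $\kappa$ be regular and uncountable, and let $\mu$ be infinite. If $\mu=\oml$, assume that $\kappa$ is not exceptional. Then (1)--(3) are equivalent. If $\kappa$ is weakly inaccessible, then (1)--(5) are equivalent.
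\begin{enumerate}
\item $\lambda^{<\mu}<\kappa$ for all $\lambda<\kappa$.
\item If $X$ is a product of fewer than $\kappa$ many $\mu$-compact GO-spaces and $Nt(X)\leq\kappa$, then $w(X)<\kappa$.
\item If $X$ is a $\mu$-compact LOTS and $Nt(X)\leq\kappa$, then $d(X)<\kappa$.
\item No product of fewer than $\kappa$ many $\mu$-compact GO-spaces has Noetherian type $\kappa$.
\item No $\mu$-compact LOTS has Noetherian type $\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{THMmil}(1) and Proposition~\ref{PROper} show that (1) implies~(2) and, for weakly inaccessible $\kappa$, that (2) implies~(4). Clearly (2) implies~(3) and (4) implies~(5). So assume that (1) fails. We find a $\mu$-compact LOTS $Z$ with $Nt(Z)\leq\kappa\leq d(Z)$, and with $Nt(Z)=\kappa$ if $\kappa$ is a limit cardinal.

If $\mu\geq\kappa$, use Theorem~\ref{THMmil}(4). If $\mu<\kappa$, then by regularity of $\kappa$ there are $\nu<\mu$ and an infinite $\lambda<\kappa$ with $\lambda^\nu\geq\kappa$. Choose such a pair with $\nu$ least. Then $\nu$ is infinite and $\lambda^{<\nu}<\kappa$. Also, $\nu$ is regular, as otherwise $\lambda^\nu=(\lambda^{<\nu})^{\cf\nu}$ would contradict minimality. We apply Lemma~\ref{LEMconstr} to a set $B\subseteq{}^\nu\lambda$ of size $\kappa$ and a cardinal $\tau<\mu$, chosen as follows.
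\begin{itemize}
\item If $\nu>\om$, then $G_\delta$ sets are open in ${}^\nu\lambda$, so compact sets are finite. Take any $B$, and $\tau=\nu$.
\item If $\nu=\om$ and $\kappa$ is not exceptional, take a totally imperfect $B$ from Theorem~\ref{THMti}, and $\tau=\om$. (If $\kappa<\lambda^\om$, use the first sentence of that theorem.)
\item If $\nu=\om$ and $\kappa$ is exceptional, then $\mu\geq\om_2$, and compact subsets of $\baire{\lambda}$ have at most $\cc=\oml$ points. Take any $B$, and $\tau=\oml$.\qedhere
\end{itemize}
\end{proof}

Combining this with parts (3) and~(4) of Theorem~\ref{THMmil} gives the whole spectrum, with no set-theoretic assumption.

\begin{corollary}
Let $\mu\geq\om_2$. The $\mu$-compact LOTS and the $\mu$-compact GO-spaces have the same Noetherian spectrum. An infinite cardinal $\kappa$ is missing from it if and only if $\kappa$ is weakly inaccessible and $\lambda^{<\mu}<\kappa$ for all $\lambda<\kappa$.
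\end{corollary}

\section{The Lindel\"of spectrum}

The next theorem holds for exceptional cardinals too.

\begin{theorem}\label{THMlind}
Let $\kappa$ be regular and uncountable. Then (1)--(3) are equivalent. If $\kappa$ is weakly inaccessible, then (1)--(5) are equivalent.
\begin{enumerate}
\item For some $\lambda<\kappa$, the space $\baire{\lambda}$ has a totally imperfect subset of size $\kappa$.
\item Some Lindel\"of LOTS $X$ has $Nt(X)\leq\kappa\leq d(X)$.
\item Some product $X$ of fewer than $\kappa$ Lindel\"of GO-spaces has $Nt(X)\leq\kappa\leq d(X)$.
\item Some Lindel\"of LOTS has Noetherian type $\kappa$.
\item Some product of fewer than $\kappa$ Lindel\"of GO-spaces has Noetherian type $\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{LEMconstr} with $\nu=\tau=\om$ shows that (1) implies~(2), and (4) when $\kappa$ is a limit. Clearly (2) implies~(3) and (4) implies~(5). For weakly inaccessible $\kappa$, (5) implies~(3) by Proposition~\ref{PROper}. Finally, (3) implies~(1) by Theorem~\ref{THMupper}.
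\end{proof}

\begin{corollary}\label{CORlind}
A weakly inaccessible $\kappa$ is the Noetherian type of a Lindel\"of LOTS if $\lambda^\om>\kappa$ for some $\lambda<\kappa$. If CH fails, or more generally if $\kappa$ is not exceptional, then $\kappa$ is such a Noetherian type if and only if $\lambda^\om\geq\kappa$ for some $\lambda<\kappa$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{THMlind} and~\ref{THMti}.
\end{proof}

Milovich's sufficient condition $\kappa\leq\cc$ is therefore necessary under SCH, but not in general.

\begin{corollary}
Under SCH, a weakly inaccessible $\kappa$ is in the Lindel\"of spectrum if and only if $\kappa\leq\cc$. If GCH is consistent with a strong cardinal below an inaccessible, then CH is consistent with a Lindel\"of LOTS of weakly inaccessible Noetherian type.
\end{corollary}
\begin{proof}
SCH gives $\lambda^\om\leq\cc+\lambda^+$ for all $\lambda$, and excludes exceptional cardinals. So the first statement follows from Corollary~\ref{CORlind}. For the second, assume GCH, and let $\lambda$ be strong and $\kappa>\lambda$ inaccessible. By Gitik and Magidor~\cite{GM}, there is a cardinal-preserving $\lambda^{++}$-c.c.\ forcing that adds no bounded subset of $\lambda$ and makes $\cf\lambda=\om$ and $\lambda^\om\geq\kappa^+$. In the extension CH holds, $\kappa$ is weakly inaccessible, and Corollary~\ref{CORlind} applies.
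\end{proof}

We turn to the sharpness of Theorem~\ref{THMweight}.

\begin{corollary}\label{CORsharp}
Let $\kappa$ be uncountable and $s=\sup_{\lambda<\kappa}\lambda^\om$. For each cardinal $\theta<s$, some Lindel\"of LOTS $Z$ has $Nt(Z)\leq\kappa$ and $d(Z)\geq\theta$. Unless $s$ is an exceptional successor cardinal,
\[
\sup\{d(X):X\text{ is a Lindel\"of GO-space with }Nt(X)\leq\kappa\}=s.
\]
\end{corollary}
\begin{proof}
Choose an infinite $\lambda<\kappa$ with $\theta<\lambda^\om$, and apply Theorem~\ref{THMti} and Lemma~\ref{LEMconstr}. If $s$ is a successor, then $s=\lambda^\om$ for some $\lambda<\kappa$, and the same argument works for $\theta=s$ unless $s$ is exceptional. The upper bound is Theorem~\ref{THMweight}.
\end{proof}

\begin{example}
Theorem~\ref{THMweight} does not extend to products of two spaces. Let $\kappa=\beth_\om$, so that $\sup_{\lambda<\kappa}\lambda^\om=\kappa$. By Theorem~\ref{THMti}, $\baire{\kappa}$ has a totally imperfect subset of size $\kappa^+$. Build a Lindel\"of LOTS $Z$ from it as in Lemma~\ref{LEMconstr}, with all $\rho_b=0$. Then $Z$ has $\kappa^+$ isolated points, and a base consisting of singletons and a family $\bigcup_{n<\om}\mcI_n$ with each $\card{\mcI_n}<\kappa$.

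For $t\in{}^{<\om}2$, let $[t]$ be the corresponding basic subset of the Cantor set $\baire{2}$. Consider the sets $V\times[t]$ where either $V$ is an open singleton, or $V\in\mcI_n$ for some $n$ at most the length of $t$. They form a \kop\ base of $Z\times\baire{2}$. So this product of two Lindel\"of LOTS has Noetherian type at most $\kappa$ and density at least $\kappa^+$.
\end{example}

By Theorem~\ref{THMlind}, what remains of Question~\ref{Qmain} is exactly the following question, which we have not been able to answer.

\begin{question}
If $\kappa$ is exceptional, must some $\baire{\lambda}$ with $\lambda<\kappa$ have a totally imperfect subset of size $\kappa$?
\end{question}

\end{document}
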